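\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\pp}{\mathbf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Symmetric Monge-Kantorovich problems with Coulomb cost and optimal plans of polynomially large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every large integer $N$, we construct a smooth density on $\R^3$ for which each solution of the $N$-marginal Monge-Kantorovich problem with Coulomb cost has a support of upper Minkowski dimension at least a constant times $\sqrt N$. Lipschitz co-motion functions would give dimension $3$. The same growth holds for the upper quantization dimension, with densities of any prescribed finite smoothness. We also show that the packing dimension can be at least a constant times $N^{1/3}$, even when the solution is unique up to permutations and is given by a measure preserving $N$-involution. The proof indexes configurations of electrons by antisymmetric integer matrices, in such a way that their repulsion becomes, to very high order, a sum of one-body terms.
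\end{abstract}

\section{Introduction}

Given a compactly supported probability measure $\mu$ on $\R^3$, call a {\it plan} any probability measure $\pi$ on $(\R^3)^N$ whose $N$ marginals equal $\mu$. The Monge-Kantorovich problem with Coulomb cost asks for the plans that minimize
\begin{equation}\label{MK}
\int c\,d\pi,\qquad\hbox{where}\quad c(x_1,\dots,x_N)=\sum_{1\le a<b\le N}\frac1{|x_a-x_b|}.
\end{equation}
It describes the strong interaction limit of density functional theory \cite{BDG,CFK}. Since $c$ is symmetric, the minimum is unchanged if only cyclically invariant plans are admitted, so that (\ref{MK}) is a symmetric Monge-Kantorovich problem in the sense of Ghoussoub-Moameni \cite{GM}.

Much of the interest in (\ref{MK}) comes from the hope that its solutions are small objects, although they live in a space of dimension $3N$. In Seidl's model of strictly correlated electrons \cite{Se}, the position of one electron determines all the others through {\it co-motion functions}. Ghoussoub and Moameni asked for such a solution in the form
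\begin{equation}\label{inv}
\pi_S=(I,S,\dots,S^{N-1})_\#\mu,\qquad\hbox{where $S_\#\mu=\mu$ and $S^N=I$.}
\end{equation}
The following is known.\medskip

\noindent{\bf 1. Optimal involutions} exist for absolutely continuous $\mu$ when $N=2$ \cite{BDG,CFK}, and for every $N$ in the analogous problem on the line \cite{CDD}.\medskip

\noindent{\bf 2. Co-motion functions may fail to exist.} A smooth density with no optimal Monge solution for $N=3$ was recently constructed in \cite{OA}.\medskip

\noindent{\bf 3. Radial densities} on $\R^d$ can have optimal plans with support of dimension $2d-2$, that is $4$ in physical space, as shown by Pass \cite{P2}. The extra dimension comes from the rotation group.\medskip

\noindent{\bf 4. On a finite set of $n$ sites,} Friesecke-V\"ogler \cite{FV} proved that some optimal plan is the symmetrization of at most $n$ atoms, however large $N$ may be.\medskip

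None of this says whether the dimension of the solutions stays bounded as $N$ grows. There is a general upper bound, which is at most $3N-3$.

\begin{theorem}[Pass \cite{P1}]\label{pass}
Let $x$ have distinct coordinates, and let $\lambda_+$ be the number of positive eigenvalues of the matrix obtained from $D^2c(x)$ by setting its diagonal blocks to zero. Near $x$, the support of an optimal plan lies in a Lipschitz submanifold of dimension at most $3N-\lambda_+$.
\end{theorem}

See Brizzi-Friesecke \cite{BF} for recent upper bounds on the Hausdorff dimension of multi-marginal plans. In the survey \cite{P3}, Pass asked how large the support can really be for the Coulomb cost, and in particular whether $2d-2$ is the worst case. We know of no published example in which the dimension grows with $N$. We shall prove that it can grow like a power of $N$.

Write $\overline{\dim}_M$ for the upper Minkowski dimension and $\dim_P$ for the packing dimension of a set. The size of a measure, as opposed to that of its support, is described by its upper quantization dimension \cite{GL},
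\[
\overline{\dim}_Q\,\pi=\limsup_{n\to\infty}\frac{\log n}{-\log {\rm err}_n(\pi)},\qquad
{\rm err}_n(\pi)=\inf_{\#Z\le n}\int\dist(z,Z)\,d\pi(z).
\]
Here ${\rm err}_n(\pi)$ is also the Wasserstein distance $W_1$ from $\pi$ to the probability measures with at most $n$ atoms. Our first result is proved in section 5.

\begin{theorem}\label{main}
There are positive constants $c_0$ and $c_k$, $k\ge2$, with the following properties.
\begin{enumerate}
\item For all large $N$, there is a probability density in $C_c^\infty(\R^3)$ for which every optimal plan $\pi$ satisfies
\[
\overline{\dim}_M(\spt\pi)\ge c_0\sqrt N.
\]
\item For each $k\geq 2$ and all large $N$, there is a probability density in $C^k_c(\R^3)$ for which every optimal plan $\pi$ satisfies
\[
\overline{\dim}_Q\,\pi\ge c_k\sqrt N.
\]
\end{enumerate}
\end{theorem}

A non-negative function in $C^2_c$ has a Lipschitz square root, so these are admissible electron densities. By part (1), the dimension in Theorem \ref{pass} cannot be replaced by $4$, nor by any quantity that is $o(\sqrt N)$. By part (2), there are arbitrarily small $\eps$ for which one needs $\eps^{-c_k\sqrt N/2}$ configurations to approximate any optimal plan within distance $\eps$. The sparsity of discrete optimizers therefore does not remove the curse of dimension from the approximation of optimal plans.

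The Minkowski dimension can be large for a countable union of smooth pieces, whereas the packing dimension cannot. The next result, proved in section 6, shows that the packing dimension also grows polynomially, and that the existence of an optimal involution does not prevent it.

\begin{theorem}\label{main2}
Let $0<\zeta<3$. There is $c'_\zeta>0$ such that, for all large $N$, each of the following holds for some compactly supported probability measure $\mu$ on $\R^3$.
\begin{enumerate}
\item $\mu$ has a density in $C_c^\infty(\R^3)$, and every optimal plan satisfies $\dim_P(\spt\pi)\ge c'_\zeta N^{1/3}$.
\item $\sup_{x,r}r^{-\zeta}\mu(B(x,r))<\infty$, and every optimal plan vanishes on every Borel set of packing dimension less than $c'_\zeta N^{1/3}$.
\end{enumerate}
Moreover, in both cases there is only one permutation invariant optimal plan, and (\ref{MK}) has a solution of the form (\ref{inv}).
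\end{theorem}

These results do not concern the Hausdorff dimension, for which we do not settle the question of Pass. We also do not know whether the exponents $1/2$ and $1/3$ are optimal, or whether the measure in Theorem \ref{main2}(2) can be taken absolutely continuous.

Here is the idea. By duality, one has to find many configurations on which $c$ agrees with a sum of one-body functions, and lies above that sum elsewhere. We use displacements with $J$ parameters $y\in\R^J$, under which electron $a$ only sees one linear form $\langle\ell_a,y\rangle$. To write a general polynomial $f(y)$ of degree $J$ as a sum of functions of such forms takes exponentially many of them. We therefore restrict $y$ to a multiple of the set of points $Pq$, where $P$ is an antisymmetric integer matrix and $q$ has rationally independent coordinates. If $\ell_a$ is rational, the single number $\langle\ell_a,Pq\rangle=-\langle q,P\ell_a\rangle$ then determines the whole vector $P\ell_a$. If moreover $q$ and enough of the $\ell_a$ lie on a rational curve of degree $O(J)$, Lagrange interpolation gives
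\[
f(Pq)=\sum_a\lambda_af(P\ell_a)
\]
with only $O(J^2)$ terms, each of them known to one electron. The curve is supplied by the Coulomb field itself along a line.

The exchange of $q$ and $\ell_a$ is adapted from the use of symmetric matrices in key distribution \cite{Bl} and in regenerating codes \cite{RSK}, and the interpolation step from secure multiparty computation \cite{BGW}. Reading several integers from one real number is the device of real interference alignment \cite{MGMK}. Our random perturbation follows Kaufman's proof of the projection theorem \cite{Ka}.

Throughout, balls are closed, and $Q(x,r)=\prod_bB(x_b,r)$ is called a {\it box}. The constants $C$, and those implied by $O(\cdot)$, $\lesssim$ and $\gtrsim$, may depend on $N$, on a reference configuration $\bar x$ and on the other data that have been fixed. They never depend on the small parameters or on a variable base point $x$.

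\section{Localization and regularization of the cost}

Fix $\bar x\in(\R^3)^N$ with distinct coordinates. A {\it coupling} of measures $\mu_1,\dots,\mu_N$ of equal mass is a measure having them as marginals, in this order. We first reduce (\ref{MK}) to a problem about couplings.

\begin{lemma}\label{local}
Let $r$ be small, let $\mu_b$ be a probability measure on $B(\bar x_b,r)$ for $b=1,\dots,N$, and let $\mu=\frac1N\sum_b\mu_b$. A plan $\pi$ for $\mu$ is optimal if and only if
\begin{enumerate}
\item $\pi$-almost every configuration is a permutation of a point of $Q(\bar x,r)$, and
\item the measure $\pi^\circ$ on $Q(\bar x,r)$, obtained by undoing this permutation, is an optimal coupling of $\mu_1,\dots,\mu_N$.
\end{enumerate}
\end{lemma}
\pf Take $r$ so small that the balls are disjoint and $c<1/(2r)$ on $Q(\bar x,r)$. Given a plan $\pi$, let $\beta$ be the mass of the configurations having two points in the same ball. On those, $c\ge1/(2r)$. Reordering the other configurations gives a measure of mass $1-\beta$ on $Q(\bar x,r)$. Its $b$-th marginal is at most $\mu_b$, because the marginals of $\pi$ add up to $\sum_b\mu_b$. It can thus be completed to a coupling, whose cost is at most that of $\pi$, and strictly less if $\beta>0$. Conversely, the symmetrization of any coupling is a plan with the same cost. \done

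\begin{definition}
A finite family of boxes $Q(y,R)$, $y\in Y$, is said to be decoupled if for each $b$ the balls $B(y_b,R)$ are disjoint, and if there are a number $\theta$ and bounded Borel functions $v_b$ such that $E(z)=c(z)+\sum_bv_b(z_b)$ satisfies
\[
E\le\theta\ \hbox{ on }\ \bigcup_yQ(y,R),\qquad E>\theta\ \hbox{ on the rest of }\ \prod_b\bigcup_yB(y_b,R).
\]
\end{definition}

\begin{lemma}\label{dec}
Consider a decoupled family, and finite measures $\mu_b$ carried by $\bigcup_yB(y_b,R)$ such that $\mu_b(B(y_b,R))$ does not depend on $b$. Every optimal coupling is then carried by $\bigcup_yQ(y,R)$, and its restriction to each box is an optimal coupling of the restricted measures.
\end{lemma}
\pf The marginals of the part of the coupling lying outside the boxes also give equal masses to the $N$ balls of each box. This part can therefore be replaced by a sum of multiples of product measures on the boxes, without changing the marginals. Unless that part is zero, this lowers the integral of $E$, hence that of $c$. Finally, any restriction of an optimal coupling is optimal for its own marginals. \done

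For $x$ near $\bar x$, set $c_x(\xi)=c(x+\xi)-c(x)-\langle\nabla c(x),\xi\rangle$ and $T=D^2c(x)$. The off-diagonal $3\times3$ blocks of $T$ are the invertible matrices
\[
T_{ab}=\tau(x_a-x_b),\qquad \tau(X)=|X|^{-3}I-3|X|^{-5}X\otimes X.
\]
To $\alpha\in(0,\infty)^N$, which we identify with the block diagonal matrix ${\rm diag}(\alpha_bI)$, we associate the Moreau-Yosida regularization
\begin{equation}\label{MY}
\Psi(\pp)=\min_{|\xi|\le r_*}\Big\{c_x(\xi)+\sum_{b=1}^N\frac{|\xi_b-\pp_b|^2}{2\alpha_b}\Big\},\qquad\pp\in(\R^3)^N.
\end{equation}

\begin{lemma}\label{reg}
There exist $r_*,\alpha_*>0$ such that the following statements hold for $|x-\bar x|\le r_*$, $\alpha\in(0,\alpha_*]^N$ and $|\pp|\le r_*/2$.
\begin{enumerate}
\item The minimum in (\ref{MY}) is attained at $\xi(\pp)=\pp-\alpha\nabla\Psi(\pp)$. At any other $\xi$, the expression in braces exceeds $\Psi(\pp)$ by at least $|\xi-\xi(\pp)|^2$ and at most $|\xi-\xi(\pp)|^2/\min_b\alpha_b$.
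\item Each derivative of $\Psi$ is bounded uniformly in $x$ and $\alpha$, and
\[
\Psi(0)=0,\qquad\nabla\Psi(0)=0,\qquad D^2\Psi(0)=T^\alpha:=T(I+\alpha T)^{-1}.
\]
\item $\|D\xi(\pp)-I\|\le\frac12$, and the off-diagonal blocks of $T^\alpha$ have uniformly bounded inverses.
\end{enumerate}
\end{lemma}
\pf Choose $r_*$ so that $c$ is smooth near $B(\bar x,2r_*)$. For small $\alpha_*$, the Hessian of the expression in braces lies between $2I$ and $2I/\min_b\alpha_b$. The equation for its critical point is $\xi+\alpha\nabla c_x(\xi)=\pp$. The contraction principle gives an interior solution, which is smooth in $(x,\alpha,\pp)$ on the compact set where $\alpha\in[0,\alpha_*]^N$. Since $\nabla\Psi(\pp)=\nabla c_x(\xi(\pp))$, we obtain (1) and (2). Part (3) follows by decreasing $\alpha_*$. \done

\begin{lemma}\label{sheet}
Take all $\alpha_b=\alpha_*$, and set $\Sigma(u)=x+\xi(u,0,\dots,0)$ for $u$ in a small ball around $0\in\R^3$.
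\begin{enumerate}
\item Each component $\Sigma_b$ is a diffeomorphism onto its image. Any finite measure carried by the image of $\Sigma$ is the only optimal coupling of its marginals.
\item For $u\ne0$, the boxes $Q(x,R)$ and $Q(\Sigma(u),R)$ are decoupled for some $R\gtrsim|u|$.
\end{enumerate}
\end{lemma}
\pf The matrix $D\Sigma_b(0)=\delta_{b1}I-\alpha_*T^\alpha_{b1}$ is invertible by Lemma \ref{reg}(3). Let $E_u(x+\xi)$ be the expression in braces in (\ref{MY}) minus $\Psi(\pp)$, for $\pp=(u,0,\dots,0)$. Then $E_u(z)$ is comparable to $|z-\Sigma(u)|^2$. If $u$ is chosen as a function of $z_1$ alone, then $E_u(z)$ has the form $c(z)+\sum_bv_b(z_b)$.

For (1), choose $u=\Sigma_1^{-1}(z_1)$. The resulting function is non-negative and vanishes exactly on the image of $\Sigma$, which is a graph over $z_1$. For (2), use $E_0$ or $E_u$ according to the ball containing $z_1$. As $|\Sigma_b(u)-x_b|\gtrsim|u|$ for every $b$, a small multiple of $|u|$ will do for $R$. \done

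\section{Configurations indexed by antisymmetric matrices}

Fix an integer $J\ge4$, and set
\[
\kappa=\frac{J-1}{18},\qquad\ell(t)=\big(|t-1|^{-3},\dots,|t-J|^{-3}\big)\in\R^J.
\]

\begin{lemma}\label{curve}
There exist $M\le4J^2$, distinct rational numbers $t_1,\dots,t_M$ with $t_j=j$ for $j\le J$, and $q\in\R^J$, with the following properties. Let $\ell_1,\dots,\ell_J$ be the standard basis of $\R^J$, and let $\ell_a=\ell(t_a)$ for $J<a\le M$.
\begin{enumerate}
\item A matrix $P$ such that $\langle P\ell_a,\ell_a\rangle=0$ for all $a$ is antisymmetric.
\item There are reals $\lambda_a$ such that $f(q)=\sum_a\lambda_af(\ell_a)$ for every polynomial $f$ on $\R^J$ of degree at most $J$.
\item $|\langle q,n\rangle|\gtrsim|n|^{1-3J}$ for all non-zero $n\in\Z^J$.
\end{enumerate}
\end{lemma}
\pf By Lemma \ref{indep} of the Appendix, the products of two distinct components of $\ell(t)$ are linearly independent functions. They remain so on a suitable set of $J(J-1)/2$ rational points. Including these among the $t_a$ gives (1).

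Include also $3J^2+1$ rational numbers larger than $J$, and take $q=\ell(t_*)$ with $t_*=J+2^{1/(3J)}$. For $t>J$, the function $f(\ell(t))\prod_j(t-j)^{3J}$ is a polynomial of degree at most $3J^2$. Thus (2) is Lagrange's formula at $t_*$.

For $t>J$, the function $\langle\ell(t),n\rangle\prod_j(t-j)^3$ is a non-zero integer polynomial of degree less than $3J$, with coefficients $O(|n|)$. Since $t_*$ is an algebraic integer of degree $3J$, the value at $t_*$ is a non-zero algebraic integer. Its norm has modulus at least $1$, and its other $3J-1$ conjugates are $O(|n|)$. This yields (3). \done

Assume from now on that $N\ge M$, and consider the quadratic form
\[
\Delta(p)=\sum_{a=J+1}^M\Big(p_a-\sum_{j=1}^J\ell_{aj}p_j\Big)^2,\qquad p\in\R^M.
\]
It vanishes on the vectors $(\langle\ell_a,y\rangle)_{a\le M}$, $y\in\R^J$. We need configurations at which the regularized cost reproduces this form, up to one-body terms.

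\begin{definition}\label{adapted}
A point $x\in B(\bar x,r_*)$ is said to be $\eps$-adapted, with constant $A$, if there exist $\alpha\in[\eps/A,\alpha_*]^N$, vectors $e_1,\dots,e_M\in\R^3$ with $\eps\le|e_a|\le A$, reals $|d_a|\le A$, and a quadratic form $\Delta'$ with $A^{-1}\Delta\le\Delta'\le A\Delta$, such that
\begin{equation}\label{adap}
\Big|\sum_{a,b\le M}p_ap_b\langle e_a,T^\alpha_{ab}e_b\rangle+\sum_{a\le M}d_ap_a^2-\eps\Delta'(p)\Big|\le A\eps^2|p|^2\qquad\hbox{for all $p\in\R^M$.}
\end{equation}
\end{definition}

Such points are constructed in section 4, and we regard $A$ as fixed. For small $h>0$, let $\A$ be the set of antisymmetric $J\times J$ integer matrices with entries of modulus at most $\Lambda=h^{-1/(3J)}$. Since $\#\A=(2\lfloor\Lambda\rfloor+1)^{J(J-1)/2}$, we have
\begin{equation}\label{count}
4h^{-3\kappa}\le\#\A\lesssim h^{-3\kappa}.
\end{equation}
Both theorems rest on the following statement. Its point is that the powers of $h$ appearing in it, unlike those in (\ref{count}), do not depend on $J$.

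\begin{proposition}\label{key}
Let $h$ be small, let $0<s\le h^6$, and let $x$ be $h^3$-adapted. There exist random points $X(P)\in(\R^3)^N$, $P\in\A$, and a random function $E(z)=c(z)+\sum_bv_b(z_b)$ with continuous $v_b$, such that:
\begin{enumerate}
\item For every outcome, $|X(P)-x|\lesssim s$, and $|X(P)-X(P')|\gtrsim sh^4$ when $P\ne P'$.
\item For every outcome and every $z\in B(x,r_*)$, the distance $\delta(z)=\min_P|z-X(P)|$ satisfies
\begin{equation}\label{Ebound}
\min\{\delta(z)^2,s^2h^6\}-Cs^J\le E(z)\le Ch^{-3}\delta(z)^2+Cs^J.
\end{equation}
\item For $P\ne P'$ and every $b\le N$, the random vector $X_b(P)-X_b(P')$ has a smooth density on $\R^3$, whose derivatives of order $i\ge0$ are $O(\sigma^{-3-i})$, where $\sigma=sh^{10}$.
\end{enumerate}
\end{proposition}

We need some notation and two lemmas. Put $\eps=h^3$, and take $\alpha,e_a,d_a$ from Definition \ref{adapted}. A {\it label} for electron $a\le M$ is a vector in $\mathcal N_a=\{P\ell_a;\,P\in\A\}$. To a vector $n\in\R^J$ we attach the number
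\[
p(n)=-\frac s\Lambda\langle q,n\rangle.
\]
If $n\neq0$ is a rational vector of size $O(\Lambda)$, whose denominators divide a fixed common denominator of the $\ell_a$, then Lemma \ref{curve}(3) gives
\begin{equation}\label{liou}
sh\lesssim|p(n)|\lesssim s.
\end{equation}
Set $y(P)=\frac s\Lambda Pq$. By antisymmetry,
\begin{equation}\label{swap}
p(P\ell_a)=\langle\ell_a,y(P)\rangle .
\end{equation}
In particular, $|y(P)|\lesssim s$, and $|y(P)-y(P')|\gtrsim sh$ for $P\ne P'$. Say that a family of labels $(n_a)_{a\le M}$ is {\it consistent} if there is a single $P\in\A$ with $n_a=P\ell_a$ for all $a$.

\begin{lemma}\label{cons}
If $(n_a)$ is not consistent, then $p=(p(n_a))_a$ satisfies $\Delta(p)\gtrsim s^2h^2$.
\end{lemma}
\pf Let $P$ be the matrix with columns $n_1,\dots,n_J$. Its entries are integers of modulus at most $\Lambda$. Every label in $\mathcal N_a$ is orthogonal to $\ell_a$. If we had $n_a=P\ell_a$ for all $a$, then $P$ would belong to $\A$ by Lemma \ref{curve}(1), and the family would be consistent. Hence $n_a\ne P\ell_a$ for some $a>J$. Since $p_a-\sum_j\ell_{aj}p_j=p(n_a-P\ell_a)$, we conclude by (\ref{liou}). \done

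Let $\Theta_1,\dots,\Theta_J$ be independent random vectors with a fixed smooth density, compactly supported in the open unit ball of $\R^3$, and let $\Theta_a=0$ for $a>J$. To $p\in\R^M$ we associate $\pp\in(\R^3)^N$ and a number $G(p)$ by
\[
\pp_a=p_a(e_a+\eps^2\Theta_a)\ \ (a\le M),\qquad\pp_b=0\ \ (b>M),\qquad G(p)=\Psi(\pp)+\frac12\sum_ad_ap_a^2.
\]
Let $f$ be the Taylor polynomial of degree $J$ at $0$ of the function $y\mapsto G((\langle\ell_a,y\rangle)_a)$, and define
\[
g_a(n)=\lambda_af\Big(\frac s\Lambda n\Big),\qquad n\in\mathcal N_a.
\]

\begin{lemma}\label{energy}
Let $(n_a)$ be a family of labels and $p=(p(n_a))_a$. The quantity $G(p)-\sum_ag_a(n_a)$ is $O(s^J)$ if the family is consistent, and is at least $s^2h^6$ otherwise.
\end{lemma}
\pf Suppose $n_a=P\ell_a$ for all $a$. Applying Lemma \ref{curve}(2) to the polynomial $\ell\mapsto f(\frac s\Lambda P\ell)$, we get $\sum_ag_a(n_a)=f(y(P))$. By (\ref{swap}) and Lemma \ref{reg}(2), this differs from $G(p)$ by $O(s^{J+1})$.

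In general, $G$ and $\nabla G$ vanish at $0$, and by (\ref{adap}) the quadratic part of $G$ is $\frac\eps2\Delta'(p)+O(\eps^2|p|^2)$. Since $s\le\eps^2$, it follows that $G(p)=\frac\eps2\Delta'(p)+O(\eps^2s^2)$. The quadratic part of $f$ is $O(\eps^2|y|^2)$, because $\Delta'$ vanishes on $(\langle\ell_a,y\rangle)_a$. Hence $g_a(n_a)=O(\eps^2s^2)$ as well. For a family that is not consistent, Lemma \ref{cons} now yields
\[
G(p)-\sum_ag_a(n_a)\ge C^{-1}s^2h^5-Cs^2h^6\ge s^2h^6,
\]
provided $h$ is small. \done

\noindent\textbf{Proof of Proposition \ref{key}.} Let $\pp(P)$ be the vector $\pp$ associated to $p=(\langle\ell_a,y(P)\rangle)_a$, and set $X(P)=x+\xi(\pp(P))$.

1) We have $|\pp(P)|\lesssim s$. Looking at the first $J$ components, we also get $|\pp(P)-\pp(P')|\ge\frac\eps2|y(P)-y(P')|\gtrsim sh^4$. Both bounds pass to $X(P)$ by Lemma \ref{reg}(3).

2) Define
\begin{align*}
E(x+\xi)=c_x(\xi)&+\sum_{b>M}\frac{|\xi_b|^2}{2\alpha_b}\\
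&+\sum_{a\le M}\min_{n\in\mathcal N_a}\Big\{\frac{|\xi_a-p(n)(e_a+\eps^2\Theta_a)|^2}{2\alpha_a}+\frac12d_ap(n)^2-g_a(n)\Big\}.
\end{align*}
This function has the required form. By Lemma \ref{reg}(1), it is the minimum over all families of labels of $G(p)-\sum_ag_a(n_a)$ plus a term that lies between $|\xi-\xi(\pp)|^2$ and $Ah^{-3}|\xi-\xi(\pp)|^2$. Thus (\ref{Ebound}) follows from Lemma \ref{energy}.

3) Write $y,y',\pp,\pp'$ for $y(P),y(P'),\pp(P),\pp(P')$. Choose $j\le J$ for which $|y_j-y_j'|$ is largest, so that $|y_j-y'_j|\gtrsim sh$ and $|\pp-\pp'|\lesssim|y_j-y_j'|$. Condition on all the $\Theta$'s except $\Theta_j$, and consider $\Phi(\Theta_j)=\xi_b(\pp)-\xi_b(\pp')$. With $D_j$ denoting differentiation in $\pp_j$, we have for $i\ge1$,
\begin{equation}\label{deriv}
D^i\Phi=\eps^{2i}\big[y_j^i\,D_j^i\xi_b(\pp)-(y_j')^i\,D_j^i\xi_b(\pp')\big].
\end{equation}
Put $\omega=\eps^2(y_j-y_j')$ if $b=j$, and $\omega=\alpha_b\eps^2(y_j-y'_j)$ if $b\ne j$. In both cases $|\omega|\gtrsim\eps^3sh=\sigma$. Recall that $\xi_b(\pp)=\pp_b-\alpha_b\nabla_b\Psi(\pp)$, and that $y,y',\pp,\pp'$ are $O(s)$. It then follows from (\ref{deriv}) that the derivatives of $\Phi/\omega$ are bounded, and that
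\[
\frac{D\Phi}\omega=I-\alpha_jT^\alpha_{jj}+O(s)\quad\hbox{if $b=j$},\qquad\frac{D\Phi}\omega=-T^\alpha_{bj}+O(s)\quad\hbox{if $b\ne j$}.
\]
The two constant matrices have bounded inverses by Lemma \ref{reg}(3). Hence $\Phi/\omega$ is a diffeomorphism of the unit ball onto its image, and its inverse has bounded derivatives of each order. By a change of variables, $\Phi(\Theta_j)$ has a smooth density whose derivatives of order $i$ are $O(|\omega|^{-3-i})$. It remains to average over the other $\Theta$'s. \done

\section{Construction of adapted configurations}

\begin{proposition}\label{geom}
\begin{enumerate}
\item If $N\ge5J^2$, one can choose $\bar x$ and $A$ so that, for all small $\eps$, every $x$ with $|x-\bar x|\le\eps^2$ is $\eps$-adapted.
\item If $N\ge10J^3$, one can choose $\bar x$, $A$ and a neighborhood $U$ of $\bar x$ so that, for all small $\eps$, every $x\in U$ is $\eps$-adapted.
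\end{enumerate}
\end{proposition}

In both cases the first $M$ electrons are placed on a line, at $\bar x_a=(t_a,0,0)$. Let $e=(1,1,1)$ and $e'=(0,1,0)$. Since
\begin{equation}\label{axis}
\tau((t,0,0))\,e=|t|^{-3}(-2,1,1),
\end{equation}
the matrix $\bar T=D^2c(\bar x)$ satisfies
\begin{equation}\label{magic}
\langle e,\bar T_{aa'}e\rangle=0\quad(a\ne a',\ a,a'\le M),\qquad\langle e',\bar T_{aj}e\rangle=\ell_{aj}\quad(j\le J<a\le M).
\end{equation}
The first identity is the familiar ``magic angle'' at which two parallel dipoles do not interact. The remaining electrons are used to create whatever interaction we wish between these displacements.

\begin{lemma}\label{onto}
Let $\I$ be a set of pairs $\{a,a'\}$ of distinct indices in $\{1,\dots,M\}$, and let $N\ge M+2\#\I$. One can complete $\bar x$ to a configuration of $N$ distinct points, in such a way that the linear map
\[
\hat\alpha\mapsto\big(\langle e,(\bar T\hat\alpha\bar T)_{aa'}e\rangle\big)_{\{a,a'\}\in\I}
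\]
sends $(0,\infty)^N$ onto $\R^\I$.
\end{lemma}
\pf For $b>M$, the coefficient of $\hat\alpha_b$ is the vector $H(\bar x_b)\in\R^\I$, where
\begin{equation}\label{H}
H_{aa'}(X)=\langle\tau(X-\bar x_a)e,\tau(X-\bar x_{a'})e\rangle.
\end{equation}
By Lemma \ref{cone} of the Appendix, the vectors $H(X)$ generate $\R^\I$ as a convex cone. By Steinitz's theorem, a set that generates $\R^n$ as a convex cone has a subset of at most $2n$ elements that does so (see \cite{Da}). Place electrons at the corresponding points $X$, and any remaining ones at arbitrary new points. Starting from $\hat\alpha=(1,\dots,1)$, one can then reach every vector of $\R^\I$ by increasing coordinates. \done

\noindent\textbf{Proof of Proposition \ref{geom}.} 1) Let $\I$ consist of all pairs in $\{1,\dots,J\}$, so that $M+2\#\I\le5J^2$. By Lemma \ref{onto}, there is a positive $\hat\alpha$ such that
\[
-\langle e,(\bar T\hat\alpha\bar T)_{jj'}e\rangle=\sum_{a>J}\ell_{aj}\ell_{aj'}\qquad\hbox{for distinct $j,j'\le J$.}
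\]
Take $\alpha=\eps\hat\alpha$, $e_j=e$ for $j\le J$, and $e_a=-\eps e'$ for $a>J$. If $|x-\bar x|\le\eps^2$, then $T^\alpha=\bar T-\eps\bar T\hat\alpha\bar T+O(\eps^2)$. Use (\ref{magic}), and let $j\neq j'$ be at most $J$ and $a\neq a'$ be larger than $J$. Up to errors $O(\eps^2)$, we get
\[
\langle e_j,T^\alpha_{jj'}e_{j'}\rangle=\eps\sum_{b=J+1}^M\ell_{bj}\ell_{bj'},\qquad\langle e_a,T^\alpha_{aj}e_j\rangle=-\eps\ell_{aj},\qquad\langle e_a,T^\alpha_{aa'}e_{a'}\rangle=0.
\]
These are the off-diagonal entries of $\eps\Delta$. Choosing $d_a$ to match the diagonal entries gives (\ref{adap}) with $\Delta'=\Delta$.

2) Let now $\I$ consist of all pairs that meet $\{1,\dots,J\}$, so that $M+2\#\I\le M+2JM\le10J^3$, and apply Lemma \ref{onto}. For $\theta>0$, let $W=W(x,\theta,\hat\alpha)$ be the symmetric $M\times M$ matrix with zero diagonal and with off-diagonal entries $\theta^{-1}\langle e,T^{\theta\hat\alpha}_{aa'}e\rangle$. In view of (\ref{magic}), $W(\bar x,\theta,\hat\alpha)$ extends smoothly across $\theta=0$, where its entries are $-\langle e,(\bar T\hat\alpha\bar T)_{aa'}e\rangle$.

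Split $W$ into blocks $W_{11},W_{21},W_{22}$ according to $\R^M=\R^J\times\R^{M-J}$. Let $L$ be the matrix with rows $\ell_a$, $a>J$, and put $\Gamma=I+\beta W_{22}$, where $\beta$ is a further parameter. Consider the following $\#\I$ equations for $\hat\alpha$:
\begin{equation}\label{system}
W_{21}+\Gamma L=0,\qquad (W_{11}-\beta L^{\top}\Gamma L)_{jj'}=0\quad(j<j').
\end{equation}
For $x=\bar x$ and $\theta=\beta=0$, this is an affine system. By Lemma \ref{onto}, its linear part is onto and it has a positive solution. The implicit function theorem gives a nearby solution for small $\theta,\beta>0$, at which the differential in $\hat\alpha$ is still onto. Fix such $\theta$ and $\beta$, small enough that $\theta\hat\alpha_b<\alpha_*$ and $\|\beta W_{22}\|<\frac12$. A second application of that theorem solves (\ref{system}) for all $x$ in a compact neighborhood $U$ of $\bar x$, with $\hat\alpha$ continuous in $x$, positive, and satisfying the same inequalities.

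Take $\alpha=\theta\hat\alpha$, $e_j=\sqrt\eps\,e$ for $j\le J$, and $e_a=\sqrt\eps\,\beta e$ for $a>J$. The off-diagonal entries of $(\langle e_a,T^\alpha_{ab}e_b\rangle)$ are those of the blocks $\eps\theta W_{11}$, $\eps\theta\beta W_{21}$ and $\eps\theta\beta^2W_{22}$. By (\ref{system}), they coincide with those of $\eps\Delta'$, where
\[
\Delta'(y,z)=\theta\beta\,\langle\Gamma(z-Ly),z-Ly\rangle,\qquad(y,z)\in\R^J\times\R^{M-J}.
\]
This form is comparable to $\Delta(y,z)=|z-Ly|^2$. With $d_a$ matching the diagonal entries, the left side of (\ref{adap}) vanishes. \done

\section{Proof of Theorem \ref{main}}

Take $J=\lfloor\sqrt{N/5}\rfloor$, and $\bar x$ as in Proposition \ref{geom}(1). Fix $k\ge2$, and set
\[
w=17(k+4),\qquad m=\frac{3\kappa}{2k+7}.
\]
We assume that $N$ is so large that $m\ge w$. We first deal with a single scale.

\begin{lemma}\label{cloud}
Let $h$ be small and $|x-\bar x|\le h^6$. There exist smooth probability densities $\rho_b$, supported within distance $O(h^7)$ of $x_b$, such that:
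\begin{enumerate}
\item $\|\rho_b\|_{C^k}\le h^{-w}$ for $b=1,\dots,N$.
\item For every optimal coupling $\gamma$ of $\rho_1,\dots,\rho_N$ and every set $Z$ of at most $h^{-m}/4$ points,
\[
\gamma\{z;\ \dist(z,Z)>h^{12}\}\ge\tfrac12.
\]
\end{enumerate}
\end{lemma}
\pf Apply Proposition \ref{key} with $s=h^7$, so that $\sigma=h^{17}$. Let $\eta=h^m$, let $\varphi_\eta$ be a standard even mollifier supported in $B(0,\eta)$, and define
\[
\rho_b=\frac1{\#\A}\sum_{P\in\A}\varphi_\eta(\,\cdot-X_b(P)).
\]
For a multi-index $\beta$ with $|\beta|\le k+2$, we have
\[
\|\partial^\beta\rho_b\|_{L^2}^2=\frac{(-1)^{|\beta|}}{(\#\A)^2}\sum_{P,P'}\partial^{2\beta}(\varphi_\eta*\varphi_\eta)\big(X_b(P)-X_b(P')\big).
\]
The terms with $P=P'$ contribute $O(h^{3\kappa}\eta^{-2k-7})=O(1)$. For $P\ne P'$, integrate by parts against the density in Proposition \ref{key}(3): the expectation of each summand is $O(\sigma^{-2k-7})$. Hence there is an outcome for which $\sum_b\|\rho_b\|_{H^{k+2}}^2\lesssim\sigma^{-2k-7}$. We fix this outcome. Sobolev's embedding gives $\|\rho_b\|_{C^k}\lesssim h^{-17(k+7/2)}$, and (1) follows for small $h$.

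The average over $P$ of the product measures $\bigotimes_b\varphi_\eta(\,\cdot-X_b(P))$ is a coupling, on whose support $\delta\lesssim\eta$. An optimal coupling $\gamma$ also minimizes the integral of $E$. Since $s^J\le\eta^2$, the two sides of (\ref{Ebound}) yield
\[
\int\min\{\delta^2,h^{20}\}\,d\gamma\lesssim h^{-3}\eta^2 .
\]
Put $\eta'=h^{m-2}$. As $(\eta')^2\le h^{20}$, we obtain $\gamma\{\delta>\eta'\}\lesssim h$. Looking at the first marginal, each ball $B(X(P),\eta')$ has $\gamma$-measure at most $Ch^{3m-6-w}\le h^m$. The centers of these balls are at mutual distances $\gtrsim h^{11}$, so a ball of radius $h^{12}$ meets at most one of them. The set $\{\dist(\cdot,Z)\le h^{12}\}$ therefore has measure at most $\frac14+O(h)$. \done

\noindent\textbf{End of the proof of Theorem \ref{main}.} Let $\Sigma$ be the map of Lemma \ref{sheet} at the point $\bar x$. Given a summable sequence of small numbers $h_n$, let $x^n=\Sigma(u_n)$ with $|u_n|=h_n^6/2$. Then $|x^n-\bar x|\le h_n^6$, and the boxes $Q(\bar x,R_n)$ and $Q(x^n,R_n)$ are decoupled for some $R_n\gtrsim h_n^6$. Let $\rho_b^n$ be the densities given by Lemma \ref{cloud} for $x^n$ and $h_n$. They are supported in $B(x^n_b,R_n)$.

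Choose $h_n$ decreasing so fast that $\rho_b^{n'}$ is supported in $B(\bar x_b,R_n)$ for all $n'>n$, and that all the supports lie in the balls of Lemma \ref{local}. For positive weights $\omega_n$ with sum $1$, set
\[
\mu_b=\sum_n\omega_n\rho^n_b,\qquad\mu=\frac1N\sum_b\mu_b.
\]
Let $\pi$ be any optimal plan for $\mu$. Lemma \ref{local}, followed by Lemma \ref{dec} applied for $n=1,2,\dots$ in turn, shows that
\[
\pi^\circ=\sum_n\omega_n\gamma_n,
\]
where $\gamma_n$ is an optimal coupling of $\rho_1^n,\dots,\rho_N^n$.

For (1), take $k=2$, and $\omega_n$ proportional to $2^{-n}(1+\sum_b\|\rho^n_b\|_{C^n})^{-1}$. The density of $\mu$ is then in $C_c^\infty$. By Lemma \ref{cloud}(2), $\spt\pi^\circ$ cannot be covered by $h_n^{-m}/4$ balls of radius $h_n^{12}$. Since it is contained in the union of the $N!$ permutations of $\spt\pi$, we get
\[
\overline{\dim}_M(\spt\pi)\ge\frac m{12}.
\]

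For (2), take $\omega_n$ proportional to $h_n^{w+1}$. The density of $\mu$ is then in $C^k_c$ by Lemma \ref{cloud}(1). Let $Z$ have at most $h_n^{-m}/(4\,N!)$ points, and let $Z'$ be the set of all permutations of its points. Then
\[
\int\dist(z,Z)\,d\pi\ge\int\dist(z,Z')\,d\pi^\circ\ge\frac12\omega_nh_n^{12}\gtrsim h_n^{w+13},
\]
from which we deduce that
\[
\overline{\dim}_Q\,\pi\ge\frac m{w+13}.
\]
As $m=(J-1)/(12k+42)$, both lower bounds are of the announced form. \done

\section{Proof of Theorem \ref{main2}}

Take $J=\lfloor(N/10)^{1/3}\rfloor$, and $\bar x$, $U$ as in Proposition \ref{geom}(2). Since all points of $U$ are adapted, the construction can now be repeated around each of the points it produces. Set $K=84/(3-\zeta)$, and assume that $N$ is so large that $\kappa\ge K$.

\begin{lemma}\label{step}
Let $x\in U$, let $h$ be small, and put $r=h^K$ and $R=rh^{\kappa+14}$. The box $Q(x,r)$ contains a decoupled family of at least $2h^{-3\kappa}$ boxes $Q(y,R)$, whose mutual distances exceed $rh^6$.
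\end{lemma}
\pf Apply Proposition \ref{key} with $s=rh$, and put $\eta=\sigma h^{\kappa+1}$, so that $R=h^2\eta$. Call $P\in\A$ {\it isolated} if $|X_b(P)-X_b(P')|\ge\eta$ for all $b$ and all $P'\in\A\setminus\{P\}$. By Proposition \ref{key}(3) and (\ref{count}), a given $P$ fails to be isolated with probability $O(\#\A\,(\eta/\sigma)^3)=O(h^3)$. Fix an outcome for which at least half of the matrices are isolated, and consider the boxes $Q(X(P),R)$ for those matrices. Their number is given by (\ref{count}), and their location and mutual distances by Proposition \ref{key}(1). For each $b$, their $b$-th balls are disjoint.

Since $s\le h^6$ and $J=18\kappa+1$, we have $s^J\le s^2h^{2\kappa+23}=h\eta^2$. It follows from (\ref{Ebound}) that $E\lesssim h\eta^2$ on the boxes.

Suppose now that $z$ has a coordinate $z_a\in B(X_a(P),R)$ and a coordinate $z_b\in B(X_b(P'),R)$, where $P\ne P'$ are isolated. If we had $|z-X(P'')|<\eta/2$ for some $P''\in\A$, then isolation would force both $P''=P$ and $P''=P'$. Hence $\delta(z)\ge\eta/2$. As $\eta^2\le s^2h^6$, (\ref{Ebound}) gives $E(z)\ge\eta^2/4-Ch\eta^2$. The family is therefore decoupled for small $h$. \done

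Start from a box $Q(\bar x,r_0)\subset U$, with $r_0$ small enough for Lemmas \ref{local} and \ref{step}, and define
\[
h_n=r_n^{1/K},\qquad r_{n+1}=r_nh_n^{\kappa+14}\le r_n^2.
\]
Given a box of generation $n$, which has radius $r_n$, Lemma \ref{step} provides boxes of generation $n+1$ inside it. Declare one of them {\it terminal}, and continue the construction in all the others, of which there are at least $h_n^{-3\kappa}$. Let $\K$ be the compact set of points that belong to a non-terminal box of every generation. Within a generation the $b$-th balls are disjoint, so each coordinate projection is injective on $\K$.

Let $\nu$ be the probability measure on $\K$ that divides the mass of each non-terminal box equally among its non-terminal children. A ball of radius $r_nh_n^6=h_n^{K+6}$ centered on $\K$ meets only one box of generation $n+1$, and so has measure at most $h_n^{3\kappa}$. Thus
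\begin{equation}\label{locdim}
\limsup_{t\to0}\frac{\log\nu(B(z,t))}{\log t}\ge D:=\frac{3\kappa}{K+6}\qquad\hbox{for all $z\in\K$.}
\end{equation}
A Borel set of positive $\nu$-measure, at each point of which (\ref{locdim}) holds, has packing dimension at least $D$ \cite[Proposition 2.3]{Fa}. Note that $D\ge c'_\zeta N^{1/3}$.\medskip

\noindent\textbf{Proof of part (2).} Let $\mu_b$ be the marginals of $\nu$, and $\mu=\frac1N\sum_b\mu_b$. Since $\prod_{i\le n}r_i\ge r_n^2$, the mass of a box of generation $n+1$ is at most
\[
\prod_{i\le n}h_i^{3\kappa}=\Big(\frac{r_{n+1}}{r_0}\Big)^3\prod_{i\le n}h_i^{-42}\le r_0^{-3}\,r_{n+1}^3\,r_n^{-84/K}.
\]
If $r_{n+1}\le t<r_n$, a ball of radius $t$ in $\R^3$ meets at most $(3t/r_{n+1})^3$ disjoint balls of radius $r_{n+1}$. Its $\mu_b$-measure is therefore at most $27r_0^{-3}t^{3-84/K}=27r_0^{-3}t^\zeta$.

Applying Lemma \ref{dec} generation after generation, we see that every optimal coupling of $\mu_1,\dots,\mu_N$ is carried by $\K$. As $\K$ is a graph over the first coordinate, that coupling is $\nu$. By Lemma \ref{local}, $\pi^\circ=\nu$ for every optimal plan $\pi$. If $\pi(F)>0$, then some permutation of $F$ has positive $\nu$-measure, and so $\dim_PF\ge D$.\medskip

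\noindent\textbf{Proof of part (1).} Enumerate the terminal boxes. For the $i$-th one, take the map $\Sigma$ of Lemma \ref{sheet} at its center. Let $\gamma_i$ be the image under $\Sigma$ of a smooth probability density, whose support is so close to $0$ that $\gamma_i$ is carried by the box. The marginals of $\gamma_i$ have densities in $C_c^\infty$. If positive weights $\omega_i$ with sum $1$ decrease fast enough, the same is true of the marginals $\mu_b$ of $\gamma=\sum_i\omega_i\gamma_i$.

By Lemmas \ref{dec} and \ref{sheet}(1), the restriction of any optimal coupling of $\mu_1,\dots,\mu_N$ to the $i$-th terminal box is $\omega_i\gamma_i$. Hence $\pi^\circ=\gamma$ for every optimal plan $\pi$ of $\mu=\frac1N\sum_b\mu_b$. Every non-terminal box contains a terminal one, so that $\K\subset\spt\gamma$. It follows that $\dim_P(\spt\pi)\ge\dim_P\K\ge D$.\medskip

\noindent\textbf{Uniqueness and the involution.} In both cases $\pi^\circ$ is the same for all optimal plans, and its symmetrization is thus the only permutation invariant one. Moreover, $\pi^\circ$ is carried by a $\sigma$-compact set $F\subset Q(\bar x,r_0)$ on which each coordinate projection is injective. Define a Borel map $S$ by
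\[
S(z_b)=z_{b+1}\qquad\hbox{for $z\in F$ and $b=1,\dots,N$, where $z_{N+1}=z_1$,}
\]
and let $S$ be the identity elsewhere. Then $S^N=I$ and $S_\#\mu_b=\mu_{b+1}$, so that $S$ preserves $\mu$. The plan $\pi_S$ in (\ref{inv}) is the average of the $N$ cyclic permutations of $\pi^\circ$, and is therefore optimal. \done

\section{Appendix}

\begin{lemma}\label{indep}
For distinct reals $t_1,\dots,t_n$, the functions $|t-t_a|^{-3}|t-t_{a'}|^{-3}$, $a<a'$, are linearly independent on $\R\setminus\{t_1,\dots,t_n\}$.
\end{lemma}
\pf Consider a vanishing combination with coefficients $\theta_{aa'}=\theta_{a'a}$. Near $t_a$, it reads $|t-t_a|^{-3}\varphi(t)+\psi(t)=0$, where $\psi$ is analytic and
\[
\varphi(t)=\sum_{a'\ne a}\pm\,\theta_{aa'}(t-t_{a'})^{-3}.
\]
Thus $\varphi=-(t-t_a)^3\psi$ to the right of $t_a$, and $\varphi=(t-t_a)^3\psi$ to its left. By analyticity, both identities hold on a whole neighborhood of $t_a$. The rational function $\varphi$ is therefore zero, and so are all the $\theta_{aa'}$. \done

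\begin{lemma}\label{cone}
The vectors $H(X)$ defined in (\ref{H}), for $X\in\R^3\setminus\{\bar x_1,\dots,\bar x_M\}$, generate $\R^\I$ as a convex cone.
\end{lemma}
\pf Otherwise, they lie in a closed half-space through the origin, and some non-trivial combination $\sum\theta_{aa'}H_{aa'}$ is non-negative. The dipole potential
\[
\varphi_a(X)=\frac{\langle e,X-\bar x_a\rangle}{|X-\bar x_a|^3}
\]
is harmonic away from $\bar x_a$, with gradient $\tau(X-\bar x_a)e$. Hence $H_{aa'}=\langle\nabla\varphi_a,\nabla\varphi_{a'}\rangle$.

Let $r$ be small. By Green's formula, the integral of $H_{aa'}$ outside $B(\bar x_a,r)\cup B(\bar x_{a'},r)$ equals that of $-\varphi_a\partial_n\varphi_{a'}$ over the two spheres, where $n$ is the outer unit normal of the balls. On the first sphere, $\varphi_a$ is a multiple of $\langle e,n\rangle$. The component of degree one of $\partial_n\varphi_{a'}$, in its expansion in spherical harmonics, is $\langle\nabla\varphi_{a'}(\bar x_a),n\rangle$. Since $\langle e,\nabla\varphi_{a'}(\bar x_a)\rangle=0$ by (\ref{axis}), this sphere contributes nothing. The same holds for the second sphere, on which $\partial_n\varphi_{a'}$ is a multiple of $\langle e,n\rangle$.

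The integral of $\sum\theta_{aa'}H_{aa'}$ outside $\bigcup_{a\le M}B(\bar x_a,r)$ is thus $O(r^3)$. Letting $r\to0$, we find that this continuous non-negative function vanishes identically. On the axis, however, (\ref{axis}) gives $H_{aa'}(t,0,0)=6|t-t_a|^{-3}|t-t_{a'}|^{-3}$, which contradicts Lemma \ref{indep}. \done

\end{document}
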